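\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{stat}{\name}
\newcommand{\name}{}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{problem}{Problem}

\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\FL}{\mathrm{F}_{\mathbf{L}}}

\begin{document}

\title[Weakly amenable lattices]%
{A short proof that weakly amenable lattices are amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of F.~Wehrung says that if the tensor product of a lattice $A$
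with every lattice with zero is a lattice, then all these tensor products
are capped and $A$ is locally finite. We give a short proof from the
definitions, without free lattices. It rests on an explicit extension $L^*$
of an arbitrary lattice $L$ with zero, for which we show the following:

\begin{all}{Theorem~\ref{T:Star}}
Let $A$ and $L$ be lattices with zero. If $A\otimes L^*$ is a lattice, then
$A\otimes L$ is capped.
\end{all}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Two lattices with zero, $A$ and $L$, have a tensor product $A\otimes L$ in
the category of join-semilattices with zero. It need not be a lattice. It is
one whenever it is \emph{capped}, meaning that each of its elements is a
finite union of pure tensors, see G.~Gr\"atzer and F.~Wehrung \cite{GW00}.
The converse fails for individual pairs of lattices, by an example of
B.~Chornomaz \cite{Chor}.

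The two conditions do agree once they are imposed for all $L$. Call $A$
\emph{amenable} if $A\otimes L$ is capped for all lattices $L$ with zero, and
\emph{weakly amenable} if $A\otimes L$ is a lattice for all such $L$.
The following result, Theorem~2 of Wehrung \cite{Wehr}, answered Problem~1
of \cite{GW99}.

\begin{all}{Theorem~\ref{T:Main}}
A weakly amenable lattice is both amenable and locally finite.
\end{all}

The proof in \cite{Wehr}, the only earlier one known to us, goes through
local finiteness. Joins of pure tensors are expanded in terms of lattice
polynomials and their duals, and an induction on polynomials, based on
Whitman's condition, bounds the size of a finitely generated weakly amenable
lattice. Amenability then comes from two theorems of \cite{GW99}: one settles
the case of a finite lattice, and the other lets amenability pass to
sublattices and direct limits.

We use none of these steps, and obtain the cappings directly. Let $L^*$ be the
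lattice of all pairs $\seq{y,Y}$, where $Y$ is a finite union of principal
ideals of $L$ and $y\in Y$.

\begin{all}{Theorem~\ref{T:Star}}
Let $A$ and $L$ be lattices with zero. If $A\otimes L^*$ is a lattice, then
$A\otimes L$ is capped.
\end{all}

The pairs $\seq{0,Y}$ form an ideal of $L^*$ in which joins are unions. We
copy a given element of $A\otimes L$ into this ideal. The copy is an
intersection of two elements of $A\otimes L^*$, so it is finitely generated;
and since joins are unions, its generators yield a capping of the original.
This is done in Section~\ref{S:Weak}. Local finiteness is then a consequence,
see Section~\ref{S:LocFin}, and the proof of Theorem~\ref{T:Main} ends there.
Section~\ref{S:F3} recovers the further observation of \cite{Wehr} that it is
enough to test $A$ against the free lattice $\FL(3)$. The other problems
solved in \cite{Wehr} are not discussed here.

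Two earlier ideas lie behind our argument. Intersecting with a pure tensor and
then taking finitely many generators is how the finite case is treated in
\cite[Theorem~3]{GW99}. Intersecting in such a way that the joins of the second
factor no longer contribute is the idea of \cite{Wehr}, where it is achieved by
two disjoint sets of free generators and Whitman's condition. Our
contribution is to obtain this effect, for any $L$, from the lattice $L^*$.

\section{Basic concepts}\label{S:Basic}

Our terminology follows \cite{GW00,Wehr}. In a partially ordered set, $\dn y$
and $\dn Y$ denote the hereditary subsets generated by an element $y$ and by a
subset $Y$.

Let $A$ and $B$ be lattices with zero, and put
$\bot=(A\times\set{0})\cup(\set{0}\times B)$. A \emph{bi-ideal} of $A\times B$
is a hereditary subset $I$ containing $\bot$ such that
 \begin{align}
 \seq{x,y},\,\seq{x',y}\in I&\quad\Longrightarrow\quad
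 \seq{x\vee x',y}\in I,\label{Eq:Left}\\
 \seq{x,y},\,\seq{x,y'}\in I&\quad\Longrightarrow\quad
 \seq{x,y\vee y'}\in I.\label{Eq:Right}
 \end{align}
Both implications are automatic when one of the two given pairs is in $\bot$.
The bi-ideal generated by $\seq{a,b}$ is the \emph{pure tensor}
$a\otimes b=\bot\cup\dn\seq{a,b}$. The \emph{tensor product} $A\otimes B$ is
the set of all finitely generated bi-ideals $\bigvee_{i<n}a_i\otimes b_i$,
ordered by containment. Since directed unions of bi-ideals are bi-ideals, every
generating set of an element of $A\otimes B$ has a finite generating subset.

A subset of $A\times B$ is \emph{capped} if it equals $\bot\cup\dn\Gamma$ for
some finite set $\Gamma$, called a \emph{capping}. We say that $A\otimes B$ is
\emph{capped} if all its elements are.

We need two standard facts, see \cite{GW00}.

\begin{lemma}\label{L:Basic}
Let $A$, $B$, and $B'$ be lattices with zero.
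\begin{enumerate}
\item $A\otimes B$ is a lattice if and only if it is closed under binary
intersections.
\item Let $f\colon B\to B'$ preserve finite joins and zero. If
$\seq{x,y}\in\bigvee_{i<n}a_i\otimes b_i$, then
$\seq{x,f(y)}\in\bigvee_{i<n}a_i\otimes f(b_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $I$ and $J$ have a meet in $A\otimes B$, then it contains $x\otimes y$
for each $\seq{x,y}\in I\cap J$, so it equals $I\cap J$. The converse is clear.

(2) The pairs $\seq{x,y}$ that satisfy the conclusion form a bi-ideal, which
contains every $\seq{a_i,b_i}$.
\end{proof}

\section{Weakly amenable lattices}\label{S:Weak}

Fix lattices $A$ and $L$ with zero. The nonempty finite unions of principal
ideals of $L$ form a lattice $D$ under union and intersection.

\begin{definition}\label{D:Star}
We put $L^*=\setm{\seq{y,Y}\in L\times D}{y\in Y}$, ordered componentwise.
\end{definition}

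This is a lattice, with zero $\seq{0,\set{0}}$ and operations
 \begin{align*}
 \seq{y,Y}\wedge\seq{z,Z}&=\seq{y\wedge z,\,Y\cap Z},\\
 \seq{y,Y}\vee\seq{z,Z}&=\seq{y\vee z,\,Y\cup Z\cup\dn(y\vee z)}.
 \end{align*}
By the second formula, the maps $e\colon L\to L^*$ and $s\colon L^*\to L$
given by
 \[
 e(y)=\seq{y,\dn y},\qquad s(\seq{y,Y})=\bigvee Y
 \]
preserve finite joins and zero. Moreover, $s(e(y))=y$. The elements
$[Y]=\seq{0,Y}$, for $Y\in D$, form an ideal of $L^*$, and
 \begin{equation}\label{Eq:Union}
 [Y]\vee[Z]=[Y\cup Z].
 \end{equation}

A \emph{half-ideal} of $A\times L$ is a hereditary subset that contains $\bot$
and satisfies \eqref{Eq:Left}, but not necessarily \eqref{Eq:Right}. For a
half-ideal $C$, put
 \[
 \wh{C}=(\set{0}\times L^*)\cup
 \setm{\seq{x,[Y]}}{x\in A,\ Y\in D,\ \set{x}\times Y\subseteq C}.
 \]
Then $\wh{C}$ is a \emph{bi-ideal} of $A\times L^*$. Indeed, it is hereditary
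and contains $\bot$; it inherits \eqref{Eq:Left} from $C$; and it satisfies
\eqref{Eq:Right} because of \eqref{Eq:Union}. We can read $C$ off from
$\wh{C}$, as
 \begin{equation}\label{Eq:Read}
 \seq{x,y}\in C\quad\Longleftrightarrow\quad\seq{x,[\dn y]}\in\wh{C}.
 \end{equation}
By \eqref{Eq:Union} again, each $[Y]$ is a finite join of elements $[\dn y]$
with $y\in Y$. Hence
 \begin{equation}\label{Eq:Gen}
 \wh{C}\text{ is generated by the pairs }\seq{x,[\dn y]}
 \text{ with }\seq{x,y}\in C\setminus\bot.
 \end{equation}

\begin{lemma}\label{L:Meet}
If $H\in A\otimes L$, then $\wh{H}$ is the intersection of two elements of
$A\otimes L^*$.
\end{lemma}

\begin{proof}
Write $H=\bigvee_{i<n}a_i\otimes b_i$, and choose $a\in A$ and $b\in L$ with
$H\subseteq a\otimes b$, say $a=\bigvee_{i<n}a_i$ and $b=\bigvee_{i<n}b_i$. We
show that $\wh{H}=I\cap J$, where
 \[
 I=\bigvee_{i<n}a_i\otimes e(b_i),\qquad J=a\otimes[\dn b].
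 \]
Let $\seq{x,y}\in H\setminus\bot$. Lemma~\ref{L:Basic}(2) gives
$\seq{x,e(y)}\in I$, and $[\dn y]\leqslant e(y)$, so $\seq{x,[\dn y]}\in I$.
This pair is also in $J$, since $x\leqslant a$ and $y\leqslant b$. Thus
$\wh{H}\subseteq I\cap J$ by \eqref{Eq:Gen}.

Conversely, let $\seq{x,u}\in(I\cap J)\setminus\bot$. From
$u\leqslant[\dn b]$ we get $u=[Y]$ for some $Y\in D$. Applying
Lemma~\ref{L:Basic}(2) to $I$ and $s$, we get $\seq{x,\bigvee Y}\in H$. Hence
$\set{x}\times Y\subseteq H$, that is, $\seq{x,u}\in\wh{H}$.
\end{proof}

\begin{lemma}\label{L:Cap}
Let $H$ be a bi-ideal of $A\times L$. If $\wh{H}$ is finitely generated, then
$H$ is capped.
\end{lemma}

\begin{proof}
By \eqref{Eq:Gen}, $\wh{H}$ is generated by finitely many pairs
$\seq{x_j,[\dn y_j]}$, $j<m$, with $\seq{x_j,y_j}\in H$. For each nonempty
$S\subseteq\set{0,\dots,m-1}$, put
 \[
 p_S=\Bigl\langle\,\bigvee_{j\in S}x_j,\ \bigwedge_{j\in S}y_j\Bigr\rangle.
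 \]
These pairs are in $H$, by heredity and \eqref{Eq:Left}. So the capped set
$C=\bot\cup\bigcup_S\dn p_S$ is contained in $H$. It is a half-ideal, because
$\seq{x,y}\leqslant p_S$ and $\seq{x',y}\leqslant p_T$ imply
$\seq{x\vee x',y}\leqslant p_{S\cup T}$. As $C$ contains each $\seq{x_j,y_j}$,
the bi-ideal $\wh{C}$ contains the generators of $\wh{H}$. Therefore
$\wh{H}\subseteq\wh{C}$, and \eqref{Eq:Read} yields $H=C$.
\end{proof}

\begin{theorem}\label{T:Star}
Let $A$ and $L$ be lattices with zero. If $A\otimes L^*$ is a lattice, then
$A\otimes L$ is capped.
\end{theorem}

\begin{proof}
Let $H\in A\otimes L$. Then $\wh{H}\in A\otimes L^*$ by Lemmas \ref{L:Meet}
and \ref{L:Basic}(1), so $H$ is capped by Lemma~\ref{L:Cap}.
\end{proof}

\section{Local finiteness}\label{S:LocFin}

Amenable lattices were shown to be locally finite in \cite{GW99}. To keep our
proof independent of that paper, we give a direct argument. It pairs a lattice
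with its dual, as does the example of \cite{Chor}.

\begin{theorem}\label{T:Main}
A weakly amenable lattice is both amenable and locally finite.
\end{theorem}

\begin{proof}
Let $A$ be weakly amenable. By Theorem~\ref{T:Star}, $A$ is amenable.

Let $B$ be the sublattice of $A$ generated by $a_0$, \dots, $a_{n-1}$. Add a
new largest element $\infty$ to $A$, and let $L$ be the dual of the resulting
lattice, so that $\infty$ is the zero of $L$. For elements of $A$ and $L$, the
symbols $\leqslant$, $\vee$, $\wedge$ will refer to $A\cup\set{\infty}$, not to
its dual. The element $H=\bigvee_{i<n}a_i\otimes a_i$ of $A\otimes L$ has a
finite capping $\Gamma$. The set $\setm{\seq{x,y}\in A\times L}{x\leqslant y}$
is a bi-ideal containing each $\seq{a_i,a_i}$, so it contains $H$, and thus
$\Gamma$.

Suppose that $\seq{x,x}$ and $\seq{y,y}$ are in $H$. By heredity, so are
$\seq{x,x\vee y}$, $\seq{y,x\vee y}$, $\seq{x\wedge y,x}$, and
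$\seq{x\wedge y,y}$. By \eqref{Eq:Left} and \eqref{Eq:Right}, so are
$\seq{x\vee y,x\vee y}$ and $\seq{x\wedge y,x\wedge y}$. It follows that
$\seq{x,x}\in H$ for all $x\in B$. If $x\ne0$, this pair is not in $\bot$, so
it lies below some $\seq{u,v}\in\Gamma$ in $A\times L$. Then
$x\leqslant u\leqslant v\leqslant x$, whence $\seq{x,x}\in\Gamma$. Therefore
$|B|\leqslant|\Gamma|+1$.
\end{proof}

\section{The free lattice with three generators}\label{S:F3}

The hypothesis of Theorem~\ref{T:Main} is needed only for $L=\FL(3)$, as noted
in \cite{Wehr}. The reduction below follows \cite[Section~5]{GW99}. It uses
Whitman's theorem that $\FL(3)$ has a sublattice isomorphic to the free lattice
$\FL(\omega)$ on countably many generators, see \cite[Chapter~1]{FJN}, and the
following special case of a result in \cite[Section~3]{GW00}.

\begin{lemma}\label{L:Push}
Let $A$, $M$, $N$ be lattices with zero, and let $f\colon M\to N$ be a
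zero-preserving lattice homomorphism. For a bi-ideal $I$ of $A\times M$, put
 \[
 f_*I=\bot\cup\setm{\seq{x,z}\in A\times N}
 {z\leqslant f(y)\text{ for some }y\text{ with }\seq{x,y}\in I}.
 \]
Then $f_*I$ is a bi-ideal, $f_*$ preserves binary intersections, and
$f_*\bigl(\bigvee_{i<n}a_i\otimes b_i\bigr)=\bigvee_{i<n}a_i\otimes f(b_i)$.
\end{lemma}

\begin{proof}
The set $f_*I$ is hereditary. Given witnesses $y$, $y'$ for two pairs outside
$\bot$, use $y\vee y'$ to verify \eqref{Eq:Right}, and $y\wedge y'$ to verify
\eqref{Eq:Left} and $f_*I\cap f_*J\subseteq f_*(I\cap J)$. The reverse
containment is clear. In the last equality, the left side is a bi-ideal
containing the generators of the right side, and it is contained in the right
side by Lemma~\ref{L:Basic}(2).
\end{proof}

\begin{corollary}\label{C:F3}
Let $A$ be a lattice with zero. If $A\otimes\FL(3)$ is a lattice, then $A$ is
amenable and locally finite.
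\end{corollary}

\begin{proof}
Let $F$ be $\FL(\omega)$ with a zero added. As $\FL(\omega)$ has no least
element, Whitman's theorem gives a zero-preserving embedding
$f\colon F\to\FL(3)$. The map $f_*$ is an order-embedding and preserves directed
unions. For $I$, $J\in A\otimes F$, the bi-ideal $f_*(I\cap J)=f_*I\cap f_*J$ is
finitely generated, so it equals $f_*K$ for some finitely generated
$K\subseteq I\cap J$. Thus $I\cap J=K$, and $A\otimes F$ is a lattice.

Every countable lattice $N$ with zero is the image of $F$ under a
zero-preserving homomorphism $g$. Since $g_*$ maps $A\otimes F$ onto
$A\otimes N$ and preserves intersections, $A\otimes N$ is a lattice.

Now let $L$ be any lattice with zero, and let
$H=\bigvee_{i<n}a_i\otimes b_i\in A\otimes L$. The sublattice $M$ generated by
$0$ and the $b_i$ is countable, hence so is $M^*$. By Theorem~\ref{T:Star}, the
join $\bigvee_{i<n}a_i\otimes b_i$ formed in $A\otimes M$ has a finite capping.
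By Lemma~\ref{L:Push}, applied to the inclusion of $M$ into $L$, the same set
is a capping of $H$. So $A$ is amenable, and the proof of Theorem~\ref{T:Main}
shows that it is locally finite.
\end{proof}

\section{A problem}\label{S:Pb}

Problem~1 of \cite{Wehr} asks whether weak amenability still implies
amenability when $L$ ranges over a given variety. Theorem~\ref{T:Star} gives
this implication for every class closed under $L\mapsto L^*$. However, the
construction does not preserve modularity. If $L$ is the four-element Boolean
lattice with atoms $p$ and $q$, then $\seq{p,\dn p\cup\dn q}$, $\seq{p,L}$, and
$e(q)$ generate a pentagon in $L^*$.

\begin{problem}
Given a modular lattice $L$ with zero, is there a modular lattice that can take
the place of $L^*$ in Theorem~\ref{T:Star}, for all $A$?
\end{problem}

\end{document}
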